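\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf Late Time Fate of the Varying Modified Chaplygin Gas with Variable $G$ and $\Lambda$:\\ Attractors and the Freezing of $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sadeghi, Khurshudyan and Farahani [1] studied numerically two toy models of a varying modified Chaplygin gas with $\omega=\omega_0+\omega_1t\dot H/H$, variable $G$ and $\Lambda\propto t^{-2}$. They found that $G$ tends to a constant in the second model and attributed this to a sign-changeable interaction. In this article both models are treated analytically. For the one component Universe we prove that, off two lines in the $(\omega_0,\omega_1)$ plane, every solution which exists for all late times has one of two fates. It approaches an exact power law with unbounded $G$, or it expands as $\ln a\propto t^f$, $f=1-(1+\omega_0)/\omega_1$, while $G$ freezes. We give the phase diagram and prove global attraction for $\omega_1>0$. For the interacting Universe we find the sharp threshold for the freezing of $G$ and the late time form of every solution on which it freezes, off the threshold. For $\omega_1<0$, the sign used in [1], freezing needs no interaction, and no interaction can enlarge the parameter region in which it occurs.
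\end{abstract}

\section*{\large{Introduction}}
Supernova data show that the expansion of the Universe is accelerating [2]. Within general relativity this calls for a component with negative pressure. A well studied candidate is the Chaplygin gas [3], together with its generalized [4], modified [5] and variable [6] versions. The dark components may also exchange energy. Indications that the exchange reverses its direction [7] led Wei to propose interactions proportional to the deceleration parameter $q$ [8].

Another possibility is to let $G$ and $\Lambda$ vary while matter stays conserved. For a barotropic fluid this gives power law solutions with $\Lambda\propto t^{-2}$ [9]. Special solutions for the modified Chaplygin gas were found by Debnath [10].

Sadeghi, Khurshudyan and Farahani [1] combined these ideas in two models, one with a varying gas alone and one with the gas coupled to a fluid. Their numerical solutions have $q<0$ and increasing $G$. In the second model $G$ levels off, which they explained by the interaction. They left exact solutions for future work.

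Later papers applied the same framework to other fluids [11]. The closest analytic results known to us have constant $G$. Khurshudyan and Myrzakulov [12] found critical points and their linear stability when the coefficient of the gas is a fixed power of $a$ or $H$. For sign-changeable interactions, de Sitter attractors [13] and solvable cases [14] are known. These results do not cover the models of [1]. There $\dot H$ appears in the exponent of the scale factor, so the field equations are implicit and the late time states are not ordinary critical points.

In this paper we determine the late time behavior of these models without an ansatz for the scale factor and without linearization. The state in which $G$ freezes turns out to have $\ln a\propto t^f$. For $0<f<1$ this is the intermediate inflation of Barrow and Muslimov [15]. That law has been derived rigorously for scalar fields [16], and it has been used as an ansatz for late acceleration and for Chaplygin inflation [17]. Here it is forced by the equations, and the sign of $f$ decides whether $G$ can freeze.

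The next section gives the field equations. In the section after it we describe the fluid and reduce the models to a dimensionless system. We then study the one component Universe, the two component Universe and the interacting case, and close with a discussion. Two appendices contain the longer proofs.

\section*{\large{FRW Universe with variable $G$ and $\Lambda$}}
For a flat FRW metric with scale factor $a$ and $H=\dot a/a$, the field equations and the conservation law are
\begin{equation}\label{field}
3H^2=8\pi G\rho+\Lambda,\qquad \dot H=-4\pi G(\rho+P),\qquad \dot\rho+3H(\rho+P)=0,
\end{equation}
where $\rho$ and $P$ are the total density and pressure. They imply $8\pi\rho\dot G=-\dot\Lambda$. We take $\Lambda=C/t^2$ with $C>0$, so that $G$ increases as in [1]. Define
\begin{equation}
\tau=\ln t,\qquad N=\ln a,\qquad h=tH,\qquad u=-\frac{t\dot H}{H},\qquad \Gamma=1+\frac P\rho .
\end{equation}
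A prime will denote $d/d\tau$ and a subscript $N$ will denote $d/dN$. In an expanding Universe with $G\rho>0$ we have $h>\sqrt{C/3}$, and
\begin{equation}\label{kin}
N'=h,\qquad q=-1+\frac uh,\qquad \Gamma=g(h)\,u,\qquad g(h)=\frac{2h}{3h^2-C}.
\end{equation}
The function $g$ decreases from $\infty$ to $0$. The gravitational coupling obeys
\begin{equation}\label{G}
8\pi G=\frac{3h^2-C}{t^2\rho},\qquad (\ln G)'=\frac{2C}{3h^2-C}.
\end{equation}
Thus the fate of $G$ is decided by the growth of $tH$.

\section*{\large{Phenomenological Fluid and Model Setups}}
The gas of [1] has the equation of state (EoS)
\begin{equation}\label{eos}
P_{MCG}=\mu\rho_{MCG}-\frac{B}{\rho_{MCG}^{\alpha}},\qquad
B=-\omega B_0a^{-3(1+\omega)(1+\alpha)},\qquad
\omega=\omega_0+\omega_1\frac{t\dot H}{H},
\end{equation}
with $\mu>0$, $B_0>0$ and $0<\alpha\le1$. The form of $B$ comes from [18] and the form of $\omega$ from [19]. They were combined in [20]. We assume $\omega_1\neq0$ throughout, since $\omega_1=0$ gives the variable gas of [6]. The two models are the following.
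\begin{enumerate}
\item The gas alone.
\item The gas (\ref{eos}) and a fluid with $P_F=\omega\rho_F$, coupled by
\begin{equation}
\dot\rho_{MCG}+3H(\rho_{MCG}+P_{MCG})=Q,\qquad \dot\rho_F+3H(\rho_F+P_F)=-Q .
\end{equation}
\end{enumerate}
By a \emph{solution} we mean a classical one, starting at some $t_0>0$, with $a$ of class $C^2$ and with $G$ and the densities of class $C^1$. We require $H$, $G$ and the densities of the components present to be positive. As in [1] we also require $\omega<0$, which is the condition $B>0$. A solution is \emph{eternal} if it exists for all $t\ge t_0$. We say that $G$ \emph{freezes} if the solution is eternal and $G$ has a finite limit.

We use the constants
\begin{equation}
n=1+\alpha,\qquad m=1+\mu,\qquad \omega_*=\omega_0-\omega_1,\qquad s_*=1+\omega_*,
\end{equation}
and the variables $s=1+\omega<1$, $y=\rho_{MCG}/\rho$ and $L$, where $\rho=B_0^{1/n}e^{-3L}$. The evolution equations become
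\begin{equation}\label{sys}
h_N=(\ln h)'=1-u=\frac{s-s_*}{\omega_1},\qquad L_N=\Gamma,\qquad
y_N=3(1-y)(s-\Gamma)+\frac{Q}{H\rho},
\end{equation}
and the EoS becomes an implicit equation for $s$,
\begin{equation}\label{Phi}
\Phi\equiv s(1-y)+my-\Gamma-(1-s)\,y^{-\alpha}Z=0,\qquad Z=e^{3n(L-sN)} .
\end{equation}
Here $u$ is the linear function of $s$ given in (\ref{sys}), and $\Gamma=g(h)u$. The first model is the case $y\equiv1$, $Q=0$. Conversely, a solution of (\ref{sys}) and (\ref{Phi}) gives a solution of (\ref{field}) when $G$ is defined by (\ref{G}). The first equation of (\ref{G}) can be written as
\begin{equation}\label{L}
3L=2\tau+\ln G-\ln(3h^2-C)+\text{const}.
\end{equation}
Where $\partial_s\Phi\ne0$, equation (\ref{Phi}) determines $s$ locally as a smooth function of the other variables. We call a solution \emph{regular} if this holds at all its points. Regularity is not assumed unless it is stated.

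\section*{\large{Models and Cosmological Parameters}}
We first describe the state in which $G$ freezes. An eternal solution is of \emph{type I with exponent $f>0$} if $u\to1-f$ and $t^{-f}h\to A$ for some $A>0$. By (\ref{kin}) and (\ref{G}) such a solution has
\begin{equation}\label{typeI}
\ln a=\frac{A+o(1)}{f}\,t^f,\qquad
q=-1+\frac{1-f+o(1)}{A\,t^{f}},\qquad
G=G_\infty\left[1-\frac{C+o(1)}{3fA^2\,t^{2f}}\right].
\end{equation}
The following estimates hold in both models and for every $Q$. The letter $c$ denotes positive constants, which may depend on the solution.

\medskip\noindent{\bf Lemma 1.} {\it
\begin{enumerate}
\item[(a)] On every solution $g(h)$ is bounded.
\item[(b)] For every $\delta>0$ there is $c_\delta$ such that $sN\ge L-c_\delta$ whenever $s\le1-\delta$.
\item[(c)] Once $a>1$, the quantities $h,N,s,L,G$ stay bounded on bounded time intervals. In particular there is no big rip.
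\item[(d)] If $G$ freezes, then $h\to\infty$.
\item[(e)] If $h\to\infty$ on an eternal solution, then $\ln G=o(\tau)$, $L=O(\tau)$, $L/N\to0$, $\liminf s\ge0$ and $\Gamma\to0$.
\item[(f)] If an eternal solution has $s=\beta+O(N^{-1/2})$, with $\beta$ constant and $f=(\beta-s_*)/\omega_1>0$, then it is of type I with exponent $f$.
\end{enumerate}}

\noindent{\it Proof.} (a) Equation (\ref{Phi}) gives $\Gamma<m$. Hence $(\ln h)'>1-m/g(h)$, so $h$ increases whenever $g(h)\ge m$. Therefore
\begin{equation}\label{gb}
g(h)\le\max\{g(h(t_0)),m\}.
\end{equation}

(b) By (a), $|\Gamma|\le c(1+|s|)$. By (\ref{Phi}), $Z\le(m+|\Gamma|)/(1-s)$, which is bounded for $s\le1-\delta$. Now take the logarithm.

(c) Since $G$ increases, (\ref{L}) gives $3L\ge-2\ln h-c$. Together with (b) and $s<1$ this gives
\begin{equation}\label{gron}
|s|+|(\ln h)'|\le c+c\,\frac{1+|\ln h|}{N}\qquad(N>0).
\end{equation}
Gronwall's inequality bounds $h$, and hence $N$ and $s$. Then $L'$ and $(\ln G)'$ are bounded by (a).

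(d) Since $s<1$, the derivative $(\ln h)'$ is bounded above if $\omega_1>0$ and below if $\omega_1<0$. Suppose that $h$ is bounded along a sequence $\tau_j\to\infty$. Then it is uniformly bounded on the intervals $[\tau_j,\tau_j+1]$ in the first case, and on $[\tau_j-1,\tau_j]$ in the second. By (\ref{G}) each interval adds a fixed amount to $\ln G$, so $G$ is unbounded.

(e) We have $\ln G=o(\tau)$ by (\ref{G}), and $N/\tau\to\infty$. For large $\tau$, (\ref{gron}) gives $(\ln h)'\le c+(\ln h)/(2\tau)$, so $\ln h=O(\tau)$. Then $L=O(\tau)=o(N)$ by (\ref{L}), and $\liminf s\ge0$ by (b). Thus $u$ is bounded and $\Gamma\to0$.

(f) Since $(\ln h)'\to f$, the variable $N$ grows exponentially in $\tau$. Hence $(\ln h)'-f=O(N^{-1/2})$ is integrable. \hfill$\square$

\subsection*{One component fluid Universe}
For $-1<\omega_*<0$ the equation $g(h_*)=s_*$ has the root
\begin{equation}
h_*=\frac{2+\nu}{3(1+\omega_*)},\qquad \nu=\sqrt{1+3C(1+\omega_*)^2}-1 .
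\end{equation}
Substituting $h=h_*$ and $s=s_*$ in (\ref{sys}) and (\ref{Phi}) gives the exact solution
\begin{equation}\label{exact}
a\propto t^{h_*},\qquad
\rho=\left[\frac{-\omega_*B_0}{\mu-\omega_*}\right]^{\frac1{1+\alpha}}a^{-3(1+\omega_*)},\qquad G\propto t^{\nu}.
\end{equation}
On it the gas imitates a barotropic fluid, and the geometry is that of [9]. An eternal solution is of \emph{type P} if $h\to h_*$ and $s\to s_*$. Then $P/\rho\to\omega_*$, $t\dot G/G\to\nu$ and $q\to-1+1/h_*$. The last limit is negative exactly when $(3-C)(1+\omega_*)<2$. We also put
\begin{equation}
f_0=-\frac{s_*}{\omega_1}=1-\frac{1+\omega_0}{\omega_1}.
\end{equation}

\medskip\noindent{\bf Result 1.} {\it On every eternal solution of the first model $tH$ has a limit, and $G$ freezes exactly when this limit is infinite. For $\omega_*\neq-1,0$ the eternal solutions are as in the following table, where type I has exponent $f_0$.}
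\begin{center}
\begin{tabular}{c|ccc}
 & $\omega_*<-1$ & $-1<\omega_*<0$ & $\omega_*>0$\\ \hline
$\omega_1<0$ & none & type I or type P & type I\\
$\omega_1>0$ & type I & type P & none
\end{tabular}
\end{center}
{\it For $\omega_*=-1$ there is no eternal solution if $\omega_1<0$, and $G$ freezes on every eternal solution if $\omega_1>0$.}

\medskip\noindent{\it Proof.} The existence of $\lim h$ is proved in the first appendix. Here we identify the limit. For $y=1$, equation (\ref{Phi}) reads
\begin{equation}\label{one}
Z=\frac{m-g(h)u}{1-s},\qquad\text{where}\quad s=\frac LN-\frac{\ln Z}{3nN}.
\end{equation}
We use the function
\begin{equation}\label{V}
V=L-s_*N+\tfrac13\ln(3h^2-C),\qquad V_N=g(h)-s_* ,
\end{equation}
whose derivative follows from $L_N=gu$ and $h_N=1-u$.

Suppose first that $h\to h_\infty<\infty$. Then $G$ is unbounded by (\ref{G}), and $L/N\to g(h_\infty)$ by (\ref{V}). Let $s_*\ne1$. Along some sequence of times $h'\to0$, that is $s\to s_*$, so $s_*<1$. Lemma 1(b) then gives $g(h_\infty)\le s_*<m$. Hence $Z$ has a finite positive limit along the sequence, and (\ref{one}) gives $s_*=g(h_\infty)$. Thus $0<s_*<1$ and $h_\infty=h_*$.

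Lemma 1(b) also gives $\liminf s\ge s_*$. For small fixed $\epsilon>0$, the value $s=s_*+\epsilon$ cannot occur at arbitrarily late times. Indeed, at such times $Z=e^{3n(L-sN)}$ would tend to zero, while the first equation of (\ref{one}) gives a positive limit. Since $s$ is continuous and tends to $s_*$ along a sequence, $s\to s_*$. The solution is of type P.

Suppose next that $h\to\infty$. By Lemma 1(e) and (\ref{one}), $Z\ge c$ at late times, so $\limsup s\le0$. Therefore $s\to0$, $Z\to m$ and
\begin{equation}\label{sL}
s=\frac{L+O(1)}{N}.
\end{equation}
Thus $(\ln h)'\to f_0$, which requires $f_0\ge0$. If $f_0>0$, then $\tau=O(\ln N)$ and $s=O(N^{-1}\ln N)$. The solution is of type I by Lemma 1(f).

If $f_0=0$, then $\ln h=o(\tau)$, and (\ref{L}) and (\ref{sL}) give
\begin{equation}
\omega_1h'=\left[\tfrac23+o(1)\right]\frac{\tau h}{N}.
\end{equation}
For $\omega_1<0$ this contradicts $h\to\infty$. For $\omega_1>0$ it shows that $h$ eventually increases, so $N\le[1+o(1)]\tau h$ and $h'\ge c$. Then $G$ freezes by (\ref{G}). The table follows from the sign of $f_0$. \hfill$\square$

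\medskip
We now ask which initial data lead to these states.

\medskip\noindent{\bf Result 2.} {\it
\begin{enumerate}
\item[(i)] Let $\omega_1>0$ and $\omega_*<0$. Every solution which reaches $a\ge1$ extends uniquely to an eternal one. The states in the second row of the table are therefore global attractors.
\item[(ii)] Let $\omega_1<0$ and $-1<\omega_*<0$. Suppose that at some time
\begin{equation}\label{basin}
tH>h_*,\qquad (1+q)\,tH\le1,\qquad \ln a\ge N_0\equiv\frac{1+\omega_*}{3(1+\alpha)|\omega_1|(\mu-\omega_*)} .
\end{equation}
Then the solution extends uniquely to an eternal solution of type I, and $q<-1+1/h_*$ from that time on.
\item[(iii)] For the parameters of (ii), the initial data of regular solutions of type P form a set of measure zero.
\end{enumerate}}

\noindent The proof is in the first appendix. The second appendix shows that type I solutions exist whenever $f_0>0$. Hence \emph{the gas alone can freeze $G$ if and only if $f_0>0$, or $f_0=0$ and $\omega_1>0$.}

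As an example take $\omega_0=-2.2$, $\omega_1=-1.8$ and $\alpha=0.3$, which are values quoted in [1]. Then $\omega_*=-0.4$, $f_0=1/3$, $h_*>10/9$ and $N_0<0.22$. Under (\ref{basin}) we have $q<-0.1$ forever, and at late times $\ln a\propto t^{1/3}$ and $G_\infty-G\propto t^{-2/3}$.

\subsection*{Two Component Fluid Universe}
Before fixing the interaction we give a restriction which does not depend on it.

\medskip\noindent{\bf Result 3.} {\it Let $\omega_1<0$ and let $Q$ be arbitrary. If $G$ freezes on some solution, then $f_0>0$.}

\medskip\noindent{\it Proof.} Suppose that $f_0\le0$, that is $s_*\le0$. By Lemma 1(d) and (e), $h\to\infty$ and $\liminf s\ge0$. Then $\limsup(\ln h)'\le0$ by (\ref{sys}), so $\ln h=o(\tau)$, and $L\to\infty$ by (\ref{L}). Lemma 1(b) now gives $s>0\ge s_*$ at late times. Thus $h$ eventually decreases, which is a contradiction. \hfill$\square$

\section*{\large{Interacting case}}
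We now take the interaction of [1, 8],
\begin{equation}
Q=q(\gamma\dot\rho_i+3bH\rho_i),
\end{equation}
for each of the three densities $\rho_i$ allowed there. The ranges of the couplings, and a constant $\beta$, are fixed as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
case & $\rho_i$ & couplings & $\beta$\\ \hline
T & $\rho$ & $0<b<1$, any $\gamma$ & $b$\\
F & $\rho_F$ & $b<1$, $\gamma<1$ & $\max(b,0)$\\
M & $\rho_{MCG}$ & $b>0$, $\gamma>-1$ & $0$
\end{tabular}
\end{center}
The non-interacting mixture is case F with $b=\gamma=0$.

\medskip\noindent{\bf Result 4.} {\it In each of these cases let
\begin{equation}\label{f}
f=1-\frac{1+\omega_0-\beta}{\omega_1}.
\end{equation}
If $f<0$, then $G$ freezes on no solution. If $f>0$, then $G$ freezes for a nonempty open set of initial data. Moreover, every solution on which it freezes is then of type I with exponent $f$, and has $\omega\to\beta-1$ and $P/\rho\to-1$.}

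\medskip
The proof uses the rate at which the fraction of gas decays,
\begin{equation}\label{eta}
\eta=-\frac{\alpha\ln y}{3nN}>0,\qquad (N\eta)_N=-\frac{\alpha\,y_N}{3n\,y}.
\end{equation}
The next lemma shows that $s$ follows $\eta$, and that the interaction pushes $\eta$ toward $\beta$. It is proved in the second appendix.

\medskip\noindent{\bf Lemma 2.} {\it There are positive constants $N_1,K,c$, depending only on the parameters, with the following property. Suppose that
\[
N\ge N_1,\quad N^{-1/2}\le\epsilon\le\tfrac12(1-\beta),\quad h\epsilon\ge K,\quad |L/N|\le\epsilon/4,\quad -1\le s<1 .
\]
\begin{enumerate}
\item[(i)] We have $\Phi>0$ if $s\ge\eta+\epsilon/2$, and $\Phi<0$ if $s\le\min(\eta,1)-\epsilon/2$. Hence $|s-\min(\eta,1)|<\epsilon/2$ on a solution.
\item[(ii)] On a solution, $\eta\ge\beta+\epsilon$ implies $(N\eta)_N<0$.
\item[(iii)] On a solution, $\eta\le\beta-\epsilon$ implies $y_N\le-c\epsilon(1-y)$. If also $\eta\ge\beta/2$, then $\eta_N\ge1$.
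\end{enumerate}}

\noindent{\it Proof of Result 4.} Suppose that $G$ freezes. By Lemma 1(d), $h\to\infty$, and this is all that we shall use. By Lemma 1(e), Lemma 2 applies at late times for every small fixed $\epsilon$.

While $\eta\ge\beta+\epsilon$, part (ii) gives $\eta_N<-\epsilon/N$. So $\eta$ falls below $\beta+\epsilon$ and stays there. If $\beta>0$, take $\epsilon<\beta/2$. While $\eta\le\beta-\epsilon$, part (iii) gives $[\ln(1-y)]_N\ge c\epsilon$, which cannot continue forever. The level $\eta=\beta-\epsilon$ can only be crossed upward. Hence $\eta\to\beta$, and $s\to\beta$ by (i). It follows that $(\ln h)'\to(\beta-s_*)/\omega_1=f$, so $f\ge0$.

Let $f>0$. Then $h/N\to f$ and $L/N=O(N^{-1}\ln N)$, so Lemma 2 applies at late times with $\epsilon=N^{-1/2}$. Whenever the function $N(\eta-\beta)-\sqrt N$ is nonnegative, its derivative is less than $-1/(2\sqrt N)$ by (ii). So it is eventually negative. If $\beta>0$, then at late times $\eta\le\beta-N^{-1/2}$ implies $\eta_N\ge1$, so eventually $\eta>\beta-N^{-1/2}$. For $\beta=0$ this lower bound is trivial. Thus $s=\beta+O(N^{-1/2})$ by (i), and the solution is of type I by Lemma 1(f).

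An open set of data whose solutions are eternal with $h\to\infty$ is constructed in the second appendix. By the argument just given these solutions are of type I, so $G$ freezes on them. \hfill$\square$

\medskip
For $\beta>0$ the final state has an unusual composition. The fraction of gas is $y=a^{-3nb/\alpha+o(1)}$, which tends to zero. Since $P/\rho\to-1$ and $P_F/\rho\to b-1$, we nevertheless have $P_{MCG}/\rho\to-b$. The gas thus supplies a finite share of the pressure with a vanishing share of the energy, and $\omega_{MCG}=P_{MCG}/\rho_{MCG}\to-\infty$.

\section*{\large{Discussion}}
We have studied the two models of [1] analytically. For the one component Universe we obtained the phase diagram of the eternal solutions. The exact solution (\ref{exact}) attracts every solution which reaches $a\ge1$ when $\omega_1>0$. When $\omega_1<0$ it attracts only a null set of regular solutions, and all other eternal solutions have the form (\ref{typeI}). Neither model has a big rip, whatever the interaction.

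These results change the explanation of the freezing of $G$ given in [1]. For $\omega_1<0$ the gas alone can freeze $G$ exactly when $\omega_0-\omega_1>-1$, and by Result 3 no interaction enlarges this region. In cases T and F a coupling $b>0$ shrinks it, moving the threshold to $\omega_0-\omega_1=b-1$. For $\omega_0=-2.2$ and $\omega_1=-1.8$ we get $f=(0.6-b)/1.8$, so a coupling $0.6<b<1$ prevents freezing. The interaction can be the cause of freezing for $\omega_1>0$. This happens in cases T and F when $-1<\omega_0-\omega_1<b-1$.

The results also restrict how a plateau in a numerical plot can be extrapolated. If $G$ freezes, then $q\to-1$ by Lemma 1(d) and (e), so a finite limit of $G$ is incompatible with any other limit of $q$. For $\beta>0$ it is also incompatible with a finite limit of $\omega_{MCG}$. The text of [1] does not give initial data, so we have not compared individual curves.

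Our analysis concerns the homogeneous background only. In the second model we have not classified the solutions with unbounded $G$. Result 4 also leaves open the borderline $f=0$ and couplings outside the stated ranges.

\section*{Appendix: Single Component fluid Universe}
In this appendix $y=1$ and $p=s-s_*=\omega_1h_N$. Equation (\ref{one}) takes the form
\begin{equation}\label{R}
V=Np+R(h,s),\qquad R=\frac13\ln(3h^2-C)+\frac1{3n}\ln\frac{m-g(h)u}{1-s},
\end{equation}
and
\begin{equation}\label{dR}
\partial_sR=\frac1{3n}\left[\frac1{1-s}+\frac{g}{\omega_1(m-\Gamma)}\right],\qquad
\partial_hR=g-\frac{u\,\partial_hg}{3n(m-gu)} .
\end{equation}
On a solution $\partial_s\Phi=3n(m-\Gamma)(N+\partial_sR)$. Where this is nonzero, $s$ is smooth, and differentiating (\ref{R}) gives
\begin{equation}\label{osc}
(N+\partial_sR)\,p_N=g(h)-s_*-\left(1+\frac{\partial_hR}{\omega_1}\right)p .
\end{equation}
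For $0<s_*<1$, (\ref{dR}) also shows that
\begin{equation}\label{reg}
N+\partial_sR>0\qquad\text{if}\quad h\ge h_*,\quad u\le1,\quad N\ge N_0,
\end{equation}
because then $g\le s_*$ and $\Gamma\le s_*$.

\subsection*{Existence of the limit of $tH$}
Call a point with $p=0$ a turning point. If there are none at late times, then $h$ is eventually monotone and has a limit. So assume that turning points occur at arbitrarily late times, which requires $s_*<1$. At a turning point $V=\Theta(h)$, where $\Theta(h)=R(h,s_*)$ is an increasing function. Between two turning points, $h$ attains its extreme values at turning points.

\medskip\noindent{\it The case $s_*\le0$.} Here $V'\ge hg(h)>2/3$, so $V\to\infty$. Hence $h\to\infty$ along the turning points, and therefore $h\to\infty$.

\medskip\noindent{\it The case $0<s_*<1$, $\omega_1<0$.} Consider turning points with $N\ge N_0$. If $h>h_*$ at one of them, then $p_N<0$ there by (\ref{osc}) and (\ref{reg}). So $p$ becomes negative and $h$ increases. At the next turning point we would again have $h>h_*$, but $p_N\ge0$, which is impossible. If $h=h_*$ at one of them, the solution coincides with (\ref{exact}) from then on, by (\ref{reg}) and uniqueness.

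Otherwise $h<h_*$ at all late times. Then $V$ increases, and it is less than $\Theta(h_*)$ at the turning points. By (\ref{V}), $\int^\infty[g(h)-s_*]\,dN<\infty$. Since $h_N$ is bounded below, each point with $h\le h_*-\epsilon$ is preceded by an interval of fixed length on which $h\le h_*-\epsilon/2$. The convergence of the integral therefore gives $h\to h_*$.

\medskip\noindent{\it The case $0<s_*<1$, $\omega_1>0$.} Now $\partial_sR>0$, so (\ref{osc}) holds for all $N>0$. We also have $\partial_hR>0$. This is clear for $u\ge0$. For $u<0$ we use $|\partial_hg|/g=3g-1/h$, which gives $\partial_hR>g-g/n>0$. Define
\begin{equation}
U(h)=\int_{h_*}^h[s_*-g(x)]\,dx\ge0 .
\end{equation}
Multiplying (\ref{osc}) by $p$ we obtain
\begin{equation}\label{p2}
(p^2)_N\le\frac{2\omega_1}{N}\max(-U_N,0).
\end{equation}

We first show that $p\to0$. For a late point $N$ with $p\neq0$, let $\bar N$ be the last turning point before it. Then $h$ is monotone on $[\bar N,N]$, and $\bar N\to\infty$ as $N\to\infty$. If $p>0$, then $U$ decreases only while $h<h_*$, where it is bounded by Lemma 1(a). So (\ref{p2}) gives $p^2\le c/\bar N$. Hence $\limsup p\le0$, which implies $h=o(N)$ and $U=o(N)$. If $p<0$, the total decrease of $U$ on $[\bar N,N]$ is at most $U(h(\bar N))=o(\bar N)$. So (\ref{p2}) gives $p^2=o(1)$ in this case too.

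Next put $W=V-\Theta(h_*)$ and $E=\omega_1U+W^2/(2N)$. From (\ref{V}) and (\ref{R}),
\begin{equation}\label{E}
NE_N=-\frac{W^2}{2N}-\frac{s_*-g}{3}\ln\frac{3h^2-C}{3h_*^2-C}-\frac{s_*-g}{3n}\ln\frac{Z}{Z_*},
\end{equation}
where $Z_*=(m-s_*)/(1-s_*)$. Since $p\to0$ and $g$ is bounded,
\[
Z=Z_*+\frac{s_*-g}{1-s_*}+o(1).
\]
So the last term of (\ref{E}), taken with its sign, is at most $o(1)$. The middle term is nonpositive, and it is bounded away from zero outside any neighborhood of $h_*$. Therefore, for each $\epsilon>0$ there is $c_\epsilon>0$ such that $NE_N\le-c_\epsilon$ at all late points with $E\ge\epsilon$. As $\int^\infty dN/N$ diverges, $E\to0$, and so $h\to h_*$. \hfill$\square$

\subsection*{Proof of Result 2}
(i) For $N\ge0$ and $s\le1$ we have
\[
\partial_s\Phi=g/\omega_1+[1+3nN(1-s)]Z>0 ,
\]
and $\Phi\to-\infty$ as $s\to-\infty$. At $s=1$ we have $\Phi=m-g(h)\omega_0/\omega_1$. So (\ref{Phi}) has a root $s<1$ exactly when $g(h)\omega_0/\omega_1<m$, and this root is unique and smooth. The inequality holds initially. Since $\omega_0/\omega_1<1$, by (\ref{gb}) it continues to hold with a uniform margin. By Lemma 1(a) and (c), on bounded time intervals the solution stays in a compact part of the domain of a smooth system. Hence it is eternal.

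(ii) Conditions (\ref{basin}) say that $h>h_*$, $p\le0$ and $N\ge N_0$. The system is regular there by (\ref{reg}). In this region $h$ does not decrease, and $p_N<0$ on the boundary $p=0$ by (\ref{osc}). So the region is invariant. By Lemma 1(c), on bounded time intervals the solution stays in a compact part of it, and so it is eternal. Since $h$ cannot tend to $h_*$, Result 1 shows that it is of type I. Finally $u\le1$ and $h>h_*$ give $q<-1+1/h_*$.

(iii) Let $D$ be a small closed rectangle around $(h_*,s_*)$, on which both derivatives of $R$ are bounded by some $K_0$. Fix an integer $j>K_0$. Consider two solutions of type P which stay in $D$ for $N\ge j$, and denote their differences by $\Delta$. By (\ref{V}) and (\ref{R}),
\begin{equation}
|\omega_1|(\Delta h)_N=\frac{-\Delta V+r_1\Delta h}{N+r_2},\qquad (\Delta V)_N=\Delta g,\qquad |r_1|,|r_2|\le K_0,
\end{equation}
where $r_1$ and $r_2$ are mean values of $\partial_hR$ and $\partial_sR$.

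Suppose that $\Delta h=0$ and $\Delta V=-d<0$ at $N=j$. While $\Delta h\ge0$, the difference $\Delta V$ does not increase. While $\Delta V<0$, the difference $\Delta h$ can only cross zero upward. Hence $\Delta V\le-d$ for all $N\ge j$. Since $\Delta h\to0$, we get $(\Delta h)_N\ge c/N$ for large $N$, which contradicts $\Delta h\to0$.

Thus the data $(h,V)$ of such solutions at $N=j$ meet each line $h=\text{const}$ at most once. They form a Borel set, because the flow is continuous, and this set is null by Fubini's theorem. Every regular solution of type P passes through one of these countably many sets. The regular flow acts by local diffeomorphisms, so the corresponding initial data also form a null set. \hfill$\square$

\section*{Appendix: Two Components fluid Universe}
\subsection*{Proof of Lemma 2}
For $-1\le s<1$ we have $\Gamma=O(1/h)$ and $q=-1+O(1/h)$ uniformly. Inserting $Q$ in (\ref{sys}) and solving for $y_N$ gives, in the three cases,
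\begin{align}
\text{T:}\quad y_N&=3[(1-y)(s-\Gamma)+q(b-\gamma\Gamma)]=3[(1-y)s-b+O(1/h)],\label{yT}\\
\text{F:}\quad y_N&=3(1-y)\left[\frac{s+qb}{1+q\gamma}-\Gamma\right]=\frac{3(1-y)}{1-\gamma}\,[s-b+O(1/h)],\label{yF}\\
\text{M:}\quad y_N&=\frac{3[(1-y)(s-\Gamma)+qy(b-\gamma\Gamma)]}{1-q\gamma}=\frac{3[(1-y)s-by+O(1/h)]}{1+\gamma}.\label{yM}
\end{align}
Choose $K$ so large that $|\Gamma|$ and the three error terms are smaller than $\epsilon/8$. Note also that, for fixed $k>0$, we have $\epsilon e^{kN\epsilon}\ge N^{-1/2}e^{k\sqrt N}$, which can be made as large as we wish by the choice of $N_1$.

(i) Put $\Pi=s(1-y)+my-\Gamma$. Then
\begin{equation}
\Phi=\Pi-(1-s)\,e^{3nN(\eta+L/N-s)},\qquad s-\epsilon/8\le\Pi\le m+1 .
\end{equation}
If $s\ge\eta+\epsilon/2$, then $\Phi\ge3\epsilon/8-e^{-3nN\epsilon/4}>0$. If $s\le\min(\eta,1)-\epsilon/2$, then $\Phi\le m+1-\frac\epsilon2e^{3nN\epsilon/4}<0$.

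(ii) By (i), $s>\beta+\epsilon/2$. Also $y\le e^{-3nN\epsilon/\alpha}$, so $(1+|b|)y<\epsilon/8$. Hence the right sides of (\ref{yT})--(\ref{yM}) are positive, and (\ref{eta}) gives the claim.

(iii) Here $\beta=b>\epsilon$, so we are in case T or F. By (i), $s<b-\epsilon/2$, and hence also $(1-y)s<b-\epsilon/2$. Equations (\ref{yT}) and (\ref{yF}) give $y_N\le-c\epsilon(1-y)$. If $\eta\ge\beta/2$, then $y\le e^{-3nN\beta/(2\alpha)}$, and (\ref{eta}) gives
\[
N\eta_N\ge c'N^{-1/2}e^{3nN\beta/(2\alpha)}-1\ge N
\]
for some $c'>0$ and large $N_1$. \hfill$\square$

\subsection*{An open set of data for $f>0$}
Fix $\epsilon>0$ with $\epsilon\le(1-\beta)/2$ and $\epsilon<|\omega_1|f/4$, and with $\epsilon<\beta/2$ if $\beta>0$. For large $N_2$ and $h_2$, let $S$ be the set of states $(N,h,L,y)$ with
\begin{equation}
N\ge N_2,\qquad h\ge h_2,\qquad |L/N|\le\epsilon/4,\qquad |\eta-\beta|\le\epsilon,\qquad 0<y<1 .
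\end{equation}
This set has nonempty interior. By Lemma 2(i), at each point of $S$ the equation $\Phi=0$ has a root with $|s-\eta|<\epsilon/2$. At any such root $\Pi>0$, and
\begin{equation}
\partial_s\Phi=1-y+\frac{g}{\omega_1}+\Pi\left(\frac1{1-s}+3nN\right).
\end{equation}
If $y\le1/2$ the term $1-y$ is at least $1/2$. If $y>1/2$ then $\Pi\ge1/4$. So $\partial_s\Phi>0$ for large $h_2$. The root is therefore unique in this interval and smooth, and (\ref{sys}) is a smooth system near $S$.

In $S$ we have $|s-\beta|<3\epsilon/2$, so $f/2\le h_N\le2f$. Since $(L/N)_N=(\Gamma-L/N)/N$ and $|\Gamma|<\epsilon/8$, the flow points inward on $|L/N|=\epsilon/4$. By Lemma 2(ii) and (iii) it also points inward on $\eta=\beta+\epsilon$, and on $\eta=\beta-\epsilon$ when $\beta>0$.

On a bounded interval of $N$, the bound on $\eta$ keeps $y$ away from $0$. It remains to keep $y$ away from $1$. For $\beta>0$ this follows from $\eta\ge\beta-\epsilon$. In case F the derivative $[\ln(1-y)]_N$ is bounded. In case M we have $y_N<0$ near $y=1$ when $h_2$ is large, because $b>0$.

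Hence a solution starting in $S$ stays there for all larger $N$, and $h\to\infty$. Since $h=O(N)$, the time $\tau=\int dN/h$ diverges, so the solution is eternal. The same construction with $y\equiv1$ and $\eta=\beta=0$ applies to the first model whenever $f_0>0$, and gives solutions of type I by the proof of Result 1. \hfill$\square$

\end{document}
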